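\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{procedure}{Procedure}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\title{Asymptotics of Approximate Bayesian Estimators\\ by Almost Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dean and Singh's theory of approximate Bayesian computation (ABC) for hidden Markov models rests on one theorem. It states that the normalised ABC log likelihood ratio converges uniformly together with two derivatives, and that the limit tends, in the same sense, to that of the exact likelihood as the tolerance shrinks. We give a short proof. Cutting the sample in two changes the log likelihood ratio by a function whose $C^2$ norm has bounded mean, and this reduces the theorem to classical facts about blocks of fixed length. The proof uses neither conditioning on the infinite past nor third derivatives. The same estimate gives the limit theorems for ABC estimators and the order of their bias.
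\end{abstract}

\section{Introduction}

Maximum likelihood and Bayesian estimation both require the likelihood of the data, and many models that are easy to simulate have likelihoods that cannot be evaluated. Approximate Bayesian computation (ABC) substitutes the probability that simulated data fall within a tolerance $\epsilon$ of the observations. To justify this one must understand two limits: that of a large sample at fixed $\epsilon$, and that of small $\epsilon$.

For hidden Markov models (HMMs), Dean, Singh, Jasra and Peters \cite{DSJP} observed that the ABC likelihood of \cite{JSMM} is the likelihood of a perturbed HMM. They deduced that its maximiser has an asymptotic bias that vanishes with $\epsilon$. Dean and Singh \cite{DS} went on to obtain a unique limit point, asymptotic normality, a Bernstein--von Mises theorem and rates for the bias. Their central result, Theorem 1 of \cite{DS}, controls both limits for the log likelihood surface, its gradient and its Hessian.

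The difficulty lies in the derivatives, for which there are two established methods. The first writes the score and the Hessian as sums of increments and shows that each increment converges when conditioned on an ever longer past \cite{BRR98,DMR}. This is the method of \cite{DS}. It requires there an extension of Propositions 4 and 5 of \cite{DMR} to third order conditional moments, whose proof is left to the reader. The second method adjoins the filter and its derivatives to the state and proves that the enlarged chain is geometrically ergodic \cite{LM,TD}. Both methods construct a stationary limit for the increments. Our aim is to show that no such construction is needed.

\subsection{Contributions and Structure}

Let $\ell_{a,b}(\theta)$ be the ABC log likelihood ratio of the observations $Y_{a+1},\dots,Y_b$. We show that
\begin{equation}\label{eq:idea}
\|\ell_{a,c}-\ell_{a,b}-\ell_{b,c}\|_{C^2}\le R_b\qquad(a<b<c),
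\end{equation}
where $(R_b)$ is stationary and integrable, and one sequence serves for all bounded $\epsilon$. The proof iterates a single scalar inequality. By \eqref{eq:idea}, the normalised log likelihood ratio is asymptotically within $O(1/N)$ of an average over blocks of length $N$. The ergodic theorem then handles large samples, and the Lebesgue differentiation theorem, applied to one block, handles small $\epsilon$. This proves Theorem 1 of \cite{DS} under weaker smoothness and moment assumptions.

Several ingredients are borrowed. Subadditivity of the undifferentiated log likelihood goes back to Leroux \cite{Leroux}, and blocks are used to prove consistency in \cite{DMOH}. Additivity up to a stationary error is the setting of Derriennic's ergodic theorem \cite{Der}. The minorisation of the conditional hidden chain is that of \cite{DG} and \cite[Lemma 1]{DMR}. Bounds on derivatives of HMM log likelihoods are the subject of \cite{BRR02}, and the use of Lebesgue differentiation for ABC comes from \cite{DSJP,DS}. What we have not found in the literature is the $C^2$ estimate \eqref{eq:idea} and its use in place of the limiting increments.

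We also derive the remaining theorems of \cite{DS}. Two of them need a standard hypothesis that is used but not stated there; see Remark \ref{rem:hyp}. This does not affect the main theorem.

Section \ref{sec:not} gives the notation and assumptions, Section \ref{sec:abc} the results and Section \ref{sec:sum} a summary. Appendix A lists the classical facts that we use. Appendix B contains the whole proof of the main theorem, and Appendices C and D derive its consequences.

\section{Notation and Assumptions}\label{sec:not}

\subsection{Notation and Main Assumptions}

The parameter $\theta$ ranges over a connected compact set $\Theta\subset\mathbb R^d$, and $\theta^*$ is its true value. The hidden chain $(X_k)$ lives on a compact Polish space $\mathcal X$ and has transition density $q_\theta(x,w)$ with respect to a finite measure $\mu$. Given the hidden chain, the observations $Y_k\in\mathcal Y\subset\mathbb R^m$ are independent, with densities $g_\theta(y|X_k)$ with respect to a measure $\nu$ on $\mathcal Y$. We write $\PP$ and $\E$ for the two-sided stationary law under $\theta^*$ and its expectation, and $\|\cdot\|_2$ for the norm of $L^2(\PP)$.

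The closed ball of radius $\epsilon$ about $y$ is $B_y^\epsilon$, and $Y_{a:b}=(Y_a,\dots,Y_b)$. The symbol $\nabla$ refers to $\theta$ unless marked otherwise, and $|\cdot|$ is the Euclidean or operator norm. For a real function $h$ on $\mathcal X$ we put $\osc h=\sup h-\inf h$.

\subsection{Particular Assumptions}

The numbering follows \cite{DS}.

\begin{itemize}
\item[(A1)] The point $\theta^*$ is interior to $\Theta$, and no other $\theta$ gives the observations the same stationary law.
\item[(A2)] The densities $q_\theta(x,w)$ and $g_\theta(y|x)$ are twice continuously differentiable in $\theta$.
\item[(A3)] There are constants with $0<\underline c_1\le q_\theta\le\overline c_1$ and $g_\theta\le\overline c_1$.
\item[(A4)] There is a constant with $|\nabla\log q_\theta|\le\overline c_2$ and $|\nabla^2\log q_\theta|\le\overline c_2$.
\item[(A5)] For all $\theta$ and $y\in\mathcal Y$ we have $0<\int g_\theta(y|x)\,\mu(dx)<\infty$.
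\item[(A6)] For every $K>0$ we have $\E M_K(Y_0)<\infty$, where
\[
M_K(y)=1+\sup_{\theta\in\Theta,\ x\in\mathcal X,\ z\in B_y^K}
\Big(|\nabla\log g_\theta(z|x)|^2+|\nabla^2\log g_\theta(z|x)|\Big).
\]
\end{itemize}

\begin{remark}
In \cite{DS}, (A2) asks for three derivatives, and (A6) asks for moments of order $3$, $2$ and $1$ of the first, second and third derivatives of $\log g_\theta$. Those assumptions imply ours.
\end{remark}

We make explicit three conventions that are implicit in \cite{DS}. First, $\nu$ is finite on balls, as definition \eqref{eq:geps} below requires. Second, (A6) presupposes that $g_\theta(y|x)$ is positive for all $\theta$ or zero for all $\theta$. Points of the latter kind are omitted from suprema and integrals.

The third concerns differentiation on a compact set. We take $\Theta$ to be the closure of an open set $U$, each point of which can be joined to $\theta^*$ in $U$ by a path of length at most some $D<\infty$. If, as is customary, (A2)--(A6) are read as holding on a neighbourhood of $\Theta$, this is no restriction on the connected compact set $\Theta$. One covers it by finitely many small balls centred in it, takes $U$ to be their union, proves Theorem \ref{thm:main} on $\overline U$ and restricts. If the assumptions are read as holding on $\Theta$ only, then a condition of this kind is what Lemma 2 of \cite{DS} uses to pass from gradients to values.

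Let $C^2(\Theta)$ be the separable Banach space of functions on $U$ whose derivatives of order at most two extend continuously to $\Theta$. On the closed subspace $\mathcal C=\{f\in C^2(\Theta):f(\theta^*)=0\}$ we use the norm
\[
\|f\|=\sup_\Theta\big(|\nabla f|+|\nabla^2f|\big).
\]
Since $\sup_\Theta|f|\le D\|f\|$, convergence in $\mathcal C$ means uniform convergence of the function, its gradient and its Hessian.

\section{Approximate Bayesian Computation}\label{sec:abc}

\subsection{Structure of ABC Estimators}

Put $g^0_\theta=g_\theta$ and, for $\epsilon>0$,
\begin{equation}\label{eq:geps}
g^\epsilon_\theta(y|x)=\frac1{\nu(B_y^\epsilon)}\int_{B^\epsilon_y}g_\theta(z|x)\,\nu(dz).
\end{equation}
The denominator is positive for $\nu$-almost every $y$. The perturbed likelihood is
\[
p^\epsilon_\theta(y_{1:n}|x_0)=\int\prod_{k=1}^nq_\theta(x_{k-1},x_k)\,g^\epsilon_\theta(y_k|x_k)\,\mu(dx_1)\cdots\mu(dx_n).
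\]
For an initial distribution $\xi$, let $p^\epsilon_\theta(y_{1:n}|\xi)$ be its $\xi$-average over $x_0$. Up to a factor free of $\theta$, this is the ABC likelihood, the probability that each simulated observation lands in the corresponding ball $B^\epsilon_{y_k}$ \cite{DSJP}. For $a<b$ define
\[
\ell^{\epsilon,\xi}_{a,b}(\theta)=\log p^\epsilon_\theta(Y_{a+1:b}|\xi)-\log p^\epsilon_{\theta^*}(Y_{a+1:b}|\xi).
\]
We fix a point $x_0\in\mathcal X$ and omit $\xi$ when it is the point mass at $x_0$. We also omit $\epsilon$ when it is fixed.

\subsection{Theoretical Results}

The main theorem is the following. It contains Theorem 1 of \cite{DS} and is proved in Appendix B.

\begin{theorem}\label{thm:main}
Assume (A2)--(A6). For every $\epsilon\ge0$ there is a twice continuously differentiable function $l^\epsilon\in\mathcal C$ such that, $\PP$-almost surely, for every initial state or initial distribution $\xi$,
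\[
\tfrac1n\ell^{\epsilon,\xi}_{0,n}\to l^\epsilon,\qquad
\tfrac1n\nabla\ell^{\epsilon,\xi}_{0,n}\to\nabla l^\epsilon,\qquad
\tfrac1n\nabla^2\ell^{\epsilon,\xi}_{0,n}\to\nabla^2l^\epsilon
\]
uniformly on $\Theta$. As $\epsilon\to0$, the functions $l^\epsilon,\nabla l^\epsilon,\nabla^2l^\epsilon$ converge uniformly on $\Theta$ to $l^0,\nabla l^0,\nabla^2l^0$.
\end{theorem}

We turn to the estimators, for which any initial distribution $\xi$ may be used. Write $I=-\nabla^2l^0(\theta^*)$. The next three theorems are proved in Appendix C.

\begin{procedure}[ABC MLE]
Choose a maximiser $\hat\theta_n^\epsilon$ of $\theta\mapsto p^\epsilon_\theta(Y_{1:n}|\xi)$.
\end{procedure}

\begin{theorem}\label{thm:cons}
Assume (A1)--(A6), and let $\mathcal T^\epsilon$ be the set of maximisers of $l^\epsilon$. Almost surely every accumulation point of $(\hat\theta^\epsilon_n)$ lies in $\mathcal T^\epsilon$, and $\sup_{\theta\in\mathcal T^\epsilon}|\theta-\theta^*|\to0$ as $\epsilon\to0$. If $I$ is positive definite, then for small $\epsilon$ the set $\mathcal T^\epsilon$ is a single point $\theta^{*,\epsilon}$.
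\end{theorem}

\begin{theorem}\label{thm:clt}
Assume (A1)--(A6) and that $I$ is positive definite. For small $\epsilon\ge0$ the matrix $I_\epsilon=-\nabla^2l^\epsilon(\theta^{*,\epsilon})$ is positive definite, and there is a covariance matrix $J_\epsilon$ with
\[
\sqrt n\,(\hat\theta^\epsilon_n-\theta^{*,\epsilon})\Rightarrow\mathcal N(0,I_\epsilon^{-1}J_\epsilon I_\epsilon^{-1}).
\]
As $\epsilon\to0$, $I_\epsilon\to I$ and $J_\epsilon\to J_0$. Suppose also that for every $n$ the exact log likelihood $L=\log p^0_\theta(Y_{1:n}|X_0)$ obeys the information identity
\begin{equation}\label{eq:info}
\E[\nabla L\,\nabla L^{\top}]=-\E[\nabla^2L]\quad\text{at }\theta^*.
\end{equation}
Then $J_0=I$, so that $J_\epsilon$ is positive definite for small $\epsilon$.
\end{theorem}

\begin{procedure}[ABC Bayesian Estimator]
Given a prior density $\varpi$ on $\Theta$, form the posterior density proportional to $\varpi(\theta)\,p^\epsilon_\theta(Y_{1:n}|\xi)$.
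\end{procedure}

\begin{theorem}\label{thm:bvm}
Assume (A1)--(A6), that $I$ is positive definite, and that $\varpi$ is continuous with $\varpi(\theta^*)>0$. For small $\epsilon$, almost surely, the posterior law of $\sqrt n(\theta-\hat\theta^\epsilon_n)$ converges in total variation to $\mathcal N(0,I_\epsilon^{-1})$.
\end{theorem}

\begin{remark}\label{rem:hyp}
Neither the positivity of the prior nor \eqref{eq:info} is listed as a hypothesis in \cite{DS}, although \eqref{eq:info} is invoked in the proof of Theorem 3 there. It holds whenever the total mass of the likelihood may be differentiated twice under the integral sign, but it does not follow from (A1)--(A6). For example, let $\varphi$ be the standard normal density and take independent observations with
\[
g_\theta(y)=(1-\theta^2)\varphi(y-\theta)+\theta^2\varphi(y-1/\theta),\qquad|\theta|\le\tfrac12,\quad\theta^*=0.
\]
The second term and all its derivatives vanish at $\theta=0$. When $1/|\theta|>4|y|$, its ratio to the first term is $O(e^{-1/(4\theta^2)})$. Hence each $\theta$-derivative of $\log g_\theta(y)$ is bounded by a polynomial in $|y|$, and the assumptions of \cite{DS} hold. Yet $J_0=1$ and $I=3$.
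\end{remark}

\subsection{Asymptotic Rates of Convergence}

To measure the bias we need regularity in the observation. For $j=1,2$ put
\[
\Lambda_j=\sup_{x\in\mathcal X,\ |z|\le K}
\frac{|\nabla_z^jg_{\theta^*}(Y_0+z|x)|+|\nabla_z^j\nabla g_{\theta^*}(Y_0+z|x)|}{g_{\theta^*}(Y_0|x)}.
\]
\begin{itemize}
\item[(A7)] For some $K>0$, $\Lambda_1$ is well defined and square integrable.
\item[(A8)] For some $K>0$, $\Lambda_2$ is well defined and square integrable.
\end{itemize}
These are the assumptions of the same names in \cite{DS}, imposed only at $\theta^*$. The next result, proved in Appendix D, contains Theorems 5 and 6 of that paper.

\begin{theorem}\label{thm:rate}
Assume (A1)--(A7) and that $I$ is positive definite. Then $|\theta^{*,\epsilon}-\theta^*|=O(\epsilon)$. If also $\nu$ is Lebesgue measure and (A8) holds, then $|\theta^{*,\epsilon}-\theta^*|=O(\epsilon^2)$.
\end{theorem}

\section{Summary}\label{sec:sum}

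The log likelihood ratio of a uniformly mixing HMM is additive in $C^2$ up to a stationary integrable error, and ABC smoothing preserves the bound on that error. Questions about long samples therefore reduce to questions about blocks of fixed length, uniformly in the tolerance. This gives the convergence theorem of Dean and Singh directly, and with it the large sample behaviour of the ABC estimators.

\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix A: Auxiliary Results}

Put $\rho=1-\underline c_1/\overline c_1$. Since $\overline c_1\mu(\mathcal X)\ge1$, the transition probabilities of the hidden chain have a common component $\underline c_1\mu$ of mass at least $1-\rho$. Hence
\begin{equation}\label{eq:mix}
|\PP(F\,|\,Y_k,\,k\le0)-\PP(F)|\le\rho^j\qquad\text{for }j\ge1,\ F\in\sigma(Y_k,\,k\ge j).
\end{equation}
In particular every power of the shift is ergodic for $(Y_k)$. The same holds under every $\theta$.

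We quote three textbook results. Theorem \ref{thm:main} uses only the first two. Each of those two follows from its scalar version by approximation from a countable dense set.

\begin{lemma}[Ergodic theorem; {\cite[Section 4.2]{Kre}}]\label{lem:erg}
If $(Z_j)$ is stationary and ergodic with values in a separable Banach space, and $\E\|Z_1\|<\infty$, then $s^{-1}\sum_{j=1}^sZ_j\to\E Z_1$ in norm almost surely.
\end{lemma}

\begin{lemma}[Lebesgue--Besicovitch; {\cite[2.8.9, 2.8.18, 2.9.9]{Fed}}]\label{lem:leb}
Let $\tau$ be a locally finite Borel measure on a finite dimensional normed space, and let $f$ be locally $\tau$-integrable with values in a separable Banach space. For $\tau$-almost every $y$, the $\tau$-average of $f$ over the closed ball of radius $\epsilon$ about $y$ tends to $f(y)$ in norm as $\epsilon\to0$.
\end{lemma}

\begin{lemma}[Ibragimov; {\cite[Section 20]{Bil}}]\label{lem:mix}
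Under \eqref{eq:mix}, let $\zeta_1,\zeta_2,\dots$ be centred, square integrable functions of successive disjoint blocks of $(Y_k)$. Then $|\E\zeta_i\zeta_j|\le2\rho^{|i-j|/2}\|\zeta_i\|_2\|\zeta_j\|_2$ for $i\ne j$, and so
\begin{equation}\label{eq:var}
\Big\|\sum_j\zeta_j\Big\|_2^2\le C\sum_j\|\zeta_j\|_2^2
\end{equation}
with $C$ depending only on $\rho$. If each $\zeta_j$ is the same function of $Y_{(j-1)N+1:jN}$, then $s^{-1/2}\sum_{j\le s}\zeta_j$ converges in law to a centred, possibly degenerate, normal variable, and the variances converge too.
\end{lemma}

Finally, fix $\theta$ and a unit vector $v$, and let a prime denote differentiation in $\theta$ along $v$. If $F=\log\int e^{f}d\tau$ and $\pi$ is the probability measure proportional to $e^f\tau$, then
\begin{equation}\label{eq:FL}
F'=\pi(f'),\qquad F''=\pi(f'')+\Var_\pi(f').
\end{equation}
These are the identities of Fisher and Louis \cite{Louis}. Differentiation under the integral is legitimate wherever we use them, because $\tau$ is finite and $e^f$ is bounded along with its first two derivatives. Indeed, $M_K(Y_0)$ is almost surely finite for every $K$, so by (A3) the functions $g_\theta(y|x)$, $\nabla g_\theta(y|x)$ and $\nabla^2g_\theta(y|x)$ are bounded when $y$ ranges over a bounded set.

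\setcounter{equation}{0}
\renewcommand{\theequation}{B-\arabic{equation}}
\section*{Appendix B: Proof of Theorem \ref{thm:main}}

Fix $K>0$ and let $0\le\epsilon\le K$. In this appendix $C$ denotes constants depending only on $\underline c_1,\overline c_1,\overline c_2$. Put
\[
M_k=M_K(Y_k),\qquad r=\frac{1+\rho}2,\qquad R_b=C_0\sum_{k\in\mathbb Z}r^{|k-b|}M_k,
\]
where $C_0$ is a sufficiently large constant of this kind. The sequence $(R_b)$ is stationary, does not depend on $\epsilon$, and is integrable by (A6).

\begin{lemma}[Almost additivity]\label{lem:add}
For $a<b<c$ and any initial distribution $\xi$, let $\Delta$ be one of the functions
\[
\ell_{a,c}-\ell_{a,b}-\ell_{b,c},\qquad\ell^{\xi}_{b,c}-\ell_{b,c},\qquad\ell_{b-1,b}.
\]
Then $\|\Delta\|\le R_b$ and $\sup_\Theta|\nabla\Delta|^2\le R_b$.
\end{lemma}

\begin{proof}
Since $M_k\ge1$, it is enough to show, for every $\theta$ and every direction $v$, that
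\begin{equation}\label{eq:goal}
(\Delta')^2+|\Delta''|\le C\sum_kr^{|k-b|}M_k.
\end{equation}
Put $\gamma_k(w)=\log g^\epsilon_\theta(Y_k|w)$. Applying \eqref{eq:FL} to \eqref{eq:geps} gives $(\gamma_k')^2\le M_k$ and $|\gamma_k''|\le M_k$; for $\epsilon=0$ these bounds are immediate. For a function $h$ of $\theta$ and the hidden state, define
\[
[h]=\osc h''+\lambda(\osc h')^2,\qquad\lambda=\frac2{1-\rho}.
\]

\emph{Step 1: one integration contracts $[\,\cdot\,]$.} Let $\kappa(x,w)$ be either $q_\theta(x,w)$ or $q_\theta(w,x)$, and put
\begin{equation}\label{eq:step}
H(x)=\log\int\kappa(x,w)\,e^{\gamma_k(w)+h(w)}\,\mu(dw).
\end{equation}
Let $\pi_x$ be the probability measure proportional to the integrand. By (A3), every $\pi_x$ is at least $1-\rho$ times the probability measure proportional to $e^{\gamma_k+h}\mu$. So $x\mapsto\pi_x(\phi)$ has oscillation at most $\rho\osc\phi$ for every bounded $\phi$ on $\mathcal X$.

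By (A4), the function $\psi=\log\kappa+\gamma_k$ satisfies $(\psi')^2+|\psi''|\le CM_k$. By \eqref{eq:FL},
\[
H'=\pi_x(h')+\pi_x(\psi'),\qquad H''=\pi_x(h'')+\pi_x(\psi'')+\Var_{\pi_x}(h'+\psi'),
\]
and the variance lies between $0$ and $(\osc h')^2+CM_k$. Hence
\[
\osc H'\le\rho\osc h'+CM_k^{1/2},\qquad\osc H''\le\rho\osc h''+(\osc h')^2+CM_k.
\]
By convexity of the square, the first inequality gives $(\osc H')^2\le\rho(\osc h')^2+CM_k$. As $\rho\le r$ and $1+\lambda\rho=\lambda r$, we conclude that
\begin{equation}\label{eq:contract}
[H]\le r\,[h]+CM_k.
\end{equation}

\emph{Step 2: integrate towards $b$ from both ends.} Start from $\alpha_{a+1}(x)=\log q_\theta(x_0,x)$ and $\beta_c=0$, and set
\[
\alpha_{k+1}(x)=\log\int q_\theta(w,x)e^{\gamma_k(w)+\alpha_k(w)}\mu(dw),\qquad
\beta_{k-1}(x)=\log\int q_\theta(x,w)e^{\gamma_k(w)+\beta_k(w)}\mu(dw).
\]
These are the logarithms of the usual forward and backward variables, and they are finite by (A3) and (A5). Both recursions have the form \eqref{eq:step}. Since $[\alpha_{a+1}]\le C$, $[\beta_c]=0$ and $r\ge\frac12$, iterating \eqref{eq:contract} gives
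\begin{equation}\label{eq:ab}
[\alpha_b]\le C\sum_{k<b}r^{b-k}M_k,\qquad[\beta_b]\le C\sum_{k>b}r^{k-b}M_k.
\end{equation}

\emph{Step 3: cut at $b$.} Write $f=\alpha_b+\gamma_b$ and $\beta=\beta_b$. Up to terms free of $\theta$,
\[
\ell_{a,c}=\log\int e^{f+\beta}d\mu,\qquad\ell_{a,b}=\log\int e^fd\mu,\qquad\ell_{b,c}=\beta(x_0).
\]
Let $\tilde\pi\propto e^{f+\beta}\mu$ and $\pi\propto e^f\mu$ be probability measures. For the first choice of $\Delta$, \eqref{eq:FL} gives
\begin{align*}
\Delta'&=\{\tilde\pi(f')-\pi(f')\}+\{\tilde\pi(\beta')-\beta'(x_0)\},\\
\Delta''&=\{\tilde\pi(f'')-\pi(f'')\}+\{\tilde\pi(\beta'')-\beta''(x_0)\}+\Var_{\tilde\pi}(f'+\beta')-\Var_\pi(f').
\end{align*}
Each brace is a difference of two averages of one function, so it is bounded by the oscillation of that function. Each variance is bounded by a squared oscillation. Thus $(\Delta')^2+|\Delta''|\le C([f]+[\beta])$. Since $[f]\le2[\alpha_b]+CM_b$, \eqref{eq:goal} follows from \eqref{eq:ab}.

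The second choice of $\Delta$ is the same calculation with $f=0$ and $\xi$ in place of $\mu$. The third is $H(x_0)$ with $h=0$, $k=b$ and $\kappa=q_\theta$, up to a term free of $\theta$. For it the formulae of Step 1 give $(\Delta')^2+|\Delta''|\le CM_b$.
\end{proof}

Cutting a block into single observations, we obtain from the lemma
\begin{equation}\label{eq:crude}
\|\ell_{a,b}\|\le2\sum_{k=a+1}^bR_k,\qquad\sup_\Theta|\nabla\ell_{a,b}|\le2\sum_{k=a+1}^bR_k^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The limit $n\to\infty$.} Fix $N$ and let $s=\lfloor n/N\rfloor$. Cutting at the multiples of $N$ gives
\[
\Big\|\ell_{0,n}-\sum_{j=1}^s\ell_{(j-1)N,jN}\Big\|\le\sum_{j=1}^sR_{jN}+2\sum_{k=sN+1}^nR_k.
\]
The last sum has fewer than $N$ terms, and $R_k/k\to0$ almost surely, so it is $o(n)$. Apply Lemma \ref{lem:erg} to the other two sums. Almost surely, for every $N$,
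\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\Big\|\frac{\ell_{0,n}}n-\frac{\E\ell_{0,N}}N\Big\|\le\frac{\E R_0}N.
\end{equation}
Comparing two values of $N$ shows that $\E\ell_{0,N}/N$ is a Cauchy sequence in $\mathcal C$, and that its limit $l^\epsilon$ satisfies
\begin{equation}\label{eq:block}
\Big\|l^\epsilon-\frac{\E\ell^\epsilon_{0,N}}N\Big\|\le\frac{\E R_0}N.
\end{equation}
Letting $N\to\infty$ in \eqref{eq:limsup} gives $\ell_{0,n}/n\to l^\epsilon$ in $\mathcal C$ almost surely. This holds for all initial distributions at once, because $\|\ell^\xi_{0,n}-\ell_{0,n}\|\le R_0$.

\emph{The limit $\epsilon\to0$.} Take $K=1$ and fix $N$. By Fubini's theorem, $p^\epsilon_\theta(y_{1:N}|x_0)$ is the $\nu^{\otimes N}$-average of $p^0_\theta(\cdot|x_0)$ over $B^\epsilon_{y_1}\times\dots\times B^\epsilon_{y_N}$. This set is a ball for the norm $\max_k|z_k|$. The map sending $z_{1:N}$ to the function $\theta\mapsto p^0_\theta(z_{1:N}|x_0)$ is locally bounded with values in $C^2(\Theta)$, and the law of $Y_{1:N}$ is absolutely continuous with respect to $\nu^{\otimes N}$. So Lemma \ref{lem:leb} shows that, almost surely,
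\[
p^\epsilon_\cdot(Y_{1:N}|x_0)\to p^0_\cdot(Y_{1:N}|x_0)\quad\text{in }C^2(\Theta).
\]
The limit is positive on the compact set $\Theta$, by (A3) and (A5). Taking logarithms gives
\begin{equation}\label{eq:fixedN}
\|\ell^\epsilon_{0,N}-\ell^0_{0,N}\|\to0\quad\text{almost surely}.
\end{equation}
By \eqref{eq:crude} and dominated convergence, $\E\ell^\epsilon_{0,N}\to\E\ell^0_{0,N}$ in $\mathcal C$. Now \eqref{eq:block} yields
\[
\limsup_{\epsilon\to0}\|l^\epsilon-l^0\|\le\frac{2\,\E R_0}N,
\]
and $N$ is arbitrary.
\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{C-\arabic{equation}}
\section*{Appendix C: Proofs of Theorems \ref{thm:cons}, \ref{thm:clt} and \ref{thm:bvm}}

From now on $C$ may depend on the model, but not on sample sizes, block lengths or $\epsilon\le1$.

\begin{proof}[Proof of Theorem \ref{thm:cons}]
We first show that $l^0(\theta)<0=l^0(\theta^*)$ for $\theta\ne\theta^*$. Let $P_\theta^N$ be the stationary law of $Y_{1:N}$ under $\theta$. By (A3), its density is within a factor $\overline c_1/\underline c_1$ of $p^0_\theta(\cdot|x_0)$. So \eqref{eq:block} bounds the Kullback--Leibler divergence:
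\[
\mathrm{KL}(P^N_{\theta^*}\,|\,P^N_\theta)\le C-Nl^0(\theta).
\]
By (A1) the two observation processes have distinct ergodic laws. The ergodic theorem therefore provides events $F_N$ with $P^N_{\theta^*}(F_N)\to1$ and $P^N_\theta(F_N)\to0$. The divergence is at least $-P^N_{\theta^*}(F_N)\log P_\theta^N(F_N)-\log2$, which tends to infinity. Hence $l^0(\theta)<0$.

When continuous functions converge uniformly on a compact set, their maximisers accumulate only at maximisers of the limit. Applying this to the two limits in Theorem \ref{thm:main} gives the first two assertions.

If $I$ is positive definite, Theorem \ref{thm:main} provides an open ball $V\subset\Theta$ about $\theta^*$ and a $\delta>0$ such that, for small $\epsilon$,
\begin{equation}\label{eq:concave}
\nabla^2l^\epsilon\le-\delta\,\mathrm{Id}\ \text{ on }V,\qquad\mathcal T^\epsilon\subset V.
\end{equation}
So the maximiser is unique, and $\nabla l^\epsilon(\theta^{*,\epsilon})=0$.
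\end{proof}

The next proof uses the classical doubling of blocks. For an earlier central limit theorem for subadditive processes, see \cite{Ish}.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The claims about $I_\epsilon$ follow from Theorems \ref{thm:main} and \ref{thm:cons}. Fix a unit vector $v$ and put $S^\epsilon_{a,b}=v^\top\nabla\ell^\epsilon_{a,b}(\theta^{*,\epsilon})$. This is square integrable by \eqref{eq:crude}, and $|\E S_{0,n}|\le C$ by \eqref{eq:block}.

Divide $\{1,\dots,n\}$ into consecutive blocks of length $2^i$, the last possibly shorter. Let $T_{n,i}$ be the sum of $S_{a,b}-\E S_{a,b}$ over these blocks. Then $T_{n,i+1}-T_{n,i}$ is a sum of at most $n2^{-i}$ terms, each the centred version of some $S_{a,c}-S_{a,b}-S_{b,c}$. The terms depend on disjoint blocks and have variance at most $\E R_0$, by Lemma \ref{lem:add}. So \eqref{eq:var} gives $\|T_{n,i+1}-T_{n,i}\|_2\le C(n2^{-i})^{1/2}$. Since $T_{n,i}=S_{0,n}-\E S_{0,n}$ once $2^i\ge n$, summing a geometric series yields
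\begin{equation}\label{eq:dyadic}
n^{-1/2}\|S_{0,n}-T_{n,i}\|_2\le Cn^{-1/2}+C2^{-i/2}.
\end{equation}

For fixed $i$, Lemma \ref{lem:mix} gives $n^{-1/2}T_{n,i}\Rightarrow\mathcal N(0,\sigma_{\epsilon,i}^2)$ with convergence of variances; the last block is bounded in $L^2$ and is negligible. By \eqref{eq:dyadic}, $\sigma_{\epsilon,i}$ has a limit $\sigma_\epsilon$ as $i\to\infty$, and
\[
|\sigma_{\epsilon,i}-\sigma_\epsilon|\le C2^{-i/2},\qquad
n^{-1}\E S_{0,n}^2\to\sigma_\epsilon^2,\qquad
n^{-1/2}S_{0,n}\Rightarrow\mathcal N(0,\sigma_\epsilon^2).
\]
As a limit of quadratic forms in $v$, $\sigma_\epsilon^2$ equals $v^\top J_\epsilon v$ for a covariance matrix $J_\epsilon$. By the Cram\'er--Wold device and Lemma \ref{lem:add}, $n^{-1/2}\nabla\ell^\xi_{0,n}(\theta^{*,\epsilon})\Rightarrow\mathcal N(0,J_\epsilon)$. Almost surely, for large $n$,
\[
0=\nabla\ell^\xi_{0,n}(\hat\theta^\epsilon_n)=\nabla\ell^\xi_{0,n}(\theta^{*,\epsilon})-n\big(I_\epsilon+o(1)\big)(\hat\theta^\epsilon_n-\theta^{*,\epsilon})
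\]
by Theorems \ref{thm:main} and \ref{thm:cons}. This proves the asymptotic normality.

For fixed $i$, \eqref{eq:var} gives $|\sigma_{\epsilon,i}-\sigma_{0,i}|\le C\|S^\epsilon_{0,2^i}-S^0_{0,2^i}\|_2$. This tends to zero with $\epsilon$, by \eqref{eq:fixedN}, Theorem \ref{thm:cons} and the domination \eqref{eq:crude}. Letting $i\to\infty$ shows that $J_\epsilon\to J_0$.

Finally, by Lemma \ref{lem:add}, replacing $X_0$ by $x_0$ changes the score by a term bounded in $L^2$ and the Hessian by a term bounded in $L^1$. Dividing \eqref{eq:info} by $n$ and letting $n\to\infty$ therefore gives $J_0=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bvm}]
Fix a data sequence for which Theorem \ref{thm:main} holds. The posterior density of $t=\sqrt n(\theta-\hat\theta^\epsilon_n)$ is proportional to $\varpi(\theta)e^{G_n(t)}$, where $G_n(t)=\ell^\xi_{0,n}(\theta)-\ell^\xi_{0,n}(\hat\theta^\epsilon_n)$. By Taylor's theorem this function converges pointwise to $\varpi(\theta^{*,\epsilon})e^{-t^\top I_\epsilon t/2}$, and $\varpi(\theta^{*,\epsilon})>0$ for small $\epsilon$.

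For large $n$, \eqref{eq:concave} gives $G_n(t)\le-\delta|t|^2/4$ when $\theta\in V$. When $\theta\in\Theta\setminus V$, uniform convergence gives $G_n(t)\le-\delta_1n$ for some $\delta_1>0$, while $|t|^2\le Cn$. So the functions $\varpi e^{G_n}$ are dominated by a Gaussian function of $t$. They therefore converge in $L^1(dt)$, and normalising completes the proof.
\end{proof}

\setcounter{equation}{0}
\renewcommand{\theequation}{D-\arabic{equation}}
\section*{Appendix D: Proof of Theorem \ref{thm:rate}}

As in \cite{DS}, we smooth one observation at a time. A related bound on the score, for bounded densities, is given in \cite{EJK}. Everything is evaluated at $\theta^*$. Write $g=g_{\theta^*}(Y_b|\cdot)$ and $g^\epsilon=g^\epsilon_{\theta^*}(Y_b|\cdot)$, and put
\[
\eta_b=\sup_{\mathcal X}\frac{|g^\epsilon-g|+|\nabla g^\epsilon-\nabla g|}{g}.
\]
Under (A7), the mean value theorem gives $\|\eta_0\|_2=O(\epsilon)$. Under (A8) with Lebesgue measure, the linear Taylor term averages to zero over a ball, so $\|\eta_0\|_2=O(\epsilon^2)$.

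Let $L_b$ be the log likelihood of $Y_{1:n}$ given $x_0$ when $g^\epsilon_\theta$ is used up to time $b$ and $g_\theta$ afterwards. Let $\alpha_b$ be the forward function of Appendix B for tolerance $\epsilon$, and $\beta_b$ the backward function for tolerance $0$. Then
\[
L_b=\log\int e^{\alpha_b+\beta_b}g^\epsilon\,d\mu,\qquad L_{b-1}=\log\int e^{\alpha_b+\beta_b}g\,d\mu.
\]
Let $\tilde\pi$ and $\pi$ be the corresponding probability measures, and put $\omega=g^\epsilon/g$. Since $\tilde\pi=\omega\pi/\pi(\omega)$, we have $\int|d\tilde\pi-d\pi|\le2\pi(|\omega-1|)\le2\eta_b$. With $\gamma_b=\log g^\epsilon$, \eqref{eq:FL} gives
\[
L_b'-L_{b-1}'=(\tilde\pi-\pi)(\alpha_b'+\beta_b'+\gamma_b')+\pi\Big(\frac{(g^\epsilon-g)'}g-\gamma_b'(\omega-1)\Big).
\]
By \eqref{eq:ab}, this is at most $C\eta_bR_b^{1/2}$ in absolute value. Sum over $1\le b\le n$, take expectations, divide by $n$ and use \eqref{eq:block}. By the Cauchy--Schwarz inequality,
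\[
|\nabla l^\epsilon(\theta^*)-\nabla l^0(\theta^*)|\le C\|\eta_0\|_2.
\]
Now $\nabla l^0(\theta^*)=0$, and \eqref{eq:concave} gives $\delta|\theta^{*,\epsilon}-\theta^*|\le|\nabla l^\epsilon(\theta^*)|$. Both rates follow. \qed

\end{document}
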